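\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\emph{#1}}}

\begin{document}
\begin{frontmatter}
\title{The structure of infinitely log-concave sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be the operator $(a_n)\mapsto(a_n^2-a_{n-1}a_{n+1})$.
Liu and Mao showed that every iterate of $\LL$ is positive on the Taylor coefficients of the Riemann xi-function.
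We classify all sequences with this property.
They are parametrized by a log-concave sequence and a nonincreasing sequence of growth rates, which play the roles of the zeros and the poles in the classification of totally positive sequences.
For entire functions, the first parameter alone is a complete invariant.
We then show that infinite log-concavity is a smoothness property.
For entire functions it forces universal bounds on the differences of every order of $\log(1-a_{n-1}a_{n+1}/a_n^2)$, and bounds of the same shape with smaller constants imply it.
As a consequence, a strictly infinitely log-concave sequence of integers with $a_n\le n^{\kappa\log_2n}$ for large $n$ is eventually a polynomial if $\kappa<1$, but need not be if $\kappa>2$.
We also find the exact exponent of stability of the theorem of Liu and Mao.
\end{abstract}
\end{frontmatter}

\tableofcontents

%=================================================
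\section{Introduction}
%=================================================
Expand the Riemann xi-function at its central point as
\[
\xi\!\left(\frac12+\sqrt x\right)=\sum_{n\ge0}\lambda_nx^n .
\]
For a real sequence $a=(a_n)_{n\ge0}$, put $a_{-1}=0$ and
\[
(\LL a)_n=a_n^2-a_{n-1}a_{n+1}.
\]
Products, powers, limits and inequalities of sequences are always understood termwise.
A nonnegative sequence is \emph{log-concave} if $\LL a\ge0$.
Following Boros and Moll~\cite{BM}, it is \emph{infinitely log-concave} if $\LL^ma\ge0$ for all $m\ge0$.
It is \emph{strictly infinitely log-concave} if $(\LL^ma)_n>0$ for all $m,n\ge0$.
Settling a conjecture of Zhu, Liu and Mao~\cite{LM} showed that $(\lambda_n)$ has this last property.

The conjecture was suggested by a theorem of Br\"and\'en~\cite{Bra}: nonnegative Taylor coefficients of a function in the Laguerre--P\'olya class are infinitely log-concave.
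The infinite log-concavity of $(\lambda_n)$ is therefore a consequence of the Riemann hypothesis, a formalized proof of which has since been announced (see~\cite{Ban}; we do not use it).
The converse of Br\"and\'en's theorem is false.
This leaves the question of what infinite log-concavity does say about a sequence.

Earlier work gives sufficient conditions and examples.
Craven and Csordas~\cite{CC} and McNamara and Sagan~\cite{MS} showed that the inequalities $a_n^2\ge\frac{3+\sqrt5}{2}a_{n-1}a_{n+1}$ suffice.
Uminsky and Yeats~\cite{UY} found unbounded regions of finite infinitely log-concave sequences, and Br\"and\'en and Chasse~\cite{BC} treated a class of sequences interpolated by polynomials.
Medina and Straub~\cite{MeS} determined the sequences fixed by $\LL$ and by $\LL^2$.
Recently, Xie and Zhang~\cite{XZ} proved the original conjecture of Boros and Moll, and Xie, Zhang and Zhang~\cite{XZZ} gave a general sufficient condition based on holomorphic interpolation.
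We know of no description of the whole class in the literature.
For totally positive sequences, such a description is the theorem of Aissen, Edrei, Schoenberg and Whitney~\cite{AESW}, whose main parameters are the zeros and poles of the generating function.
Our first result is a counterpart of that theorem.

Let $\CC$ be the set of log-concave sequences with $a_0>0$ and no internal zeros, that is, with $a_{n+1}=0$ whenever $n\ge0$ and $a_n=0$. Let
\[
\II=\{a:\LL^ma\in\CC\text{ for all }m\ge0\}.
\]
This class contains every strictly infinitely log-concave sequence, and every limit of such sequences with $a_0>0$.
It omits degenerate examples such as $(1,1,1,1,0,\dots)$, whose image $(1,0,0,1,0,\dots)$ has internal zeros.
Each $x\in\CC$ has a finite growth rate $\rho(x)=\lim_n x_n^{1/n}$.
For $a\in\II$, the sequences $(\LL^ma)^{1/2^m}$ decrease with $m$. We define
\[
b=\lim_{m\to\infty}(\LL^ma)^{1/2^m},
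\qquad
\rho_m=\rho(\LL^ma)^{1/2^m},
\]
and call $(b,(\rho_m)_{m\ge0})$ the \emph{data} of $a$. Set
\[
\DD=\Bigl\{(b,(\rho_m)_{m\ge0}):\ b\in\CC,\ \ \infty>\rho_0\ge\rho_1\ge\cdots,\ \ \lim_m\rho_m=\rho(b)\Bigr\}.
\]
Finally, with the convention $0^0=1$, write
\[
T_n=\binom{n+2}{2},\qquad b^{[r]}_n=\max_{0\le k\le n}b_kr^{n-k}.
\]

\begin{theorem}\label{thm:class}
The map that sends a sequence to its data is a bijection from $\II$ onto $\DD$, and its inverse preserves the termwise order.
If $a\in\II$ has data $(b,(\rho_m))$, then
\[
b^{[\rho_0]}_n\le a_n\le T_n\,b^{[\rho_0]}_n\qquad(n\ge0).
\]
The sequence $a$ is strictly infinitely log-concave if and only if all $b_n$ are positive or all $\rho_m$ are positive.
\end{theorem}

For example, $T$ has $b=(1,1,\dots)$ and $\rho_m=1$ for all $m$, while $a_n=n+1$ has $b=(1,0,0,\dots)$ and $(\rho_m)=(1,1,0,0,\dots)$.
For entire functions every $\rho_m$ vanishes, and $b$ can be read from the zeros of the iterates.
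We let $\LL$ act on power series through their coefficients.

\begin{corollary}\label{cor:entire}
Let $f(z)=\sum a_nz^n$ be an entire function with $f(0)=1$ and strictly infinitely log-concave coefficients.
List the zeros $z_{m,1},z_{m,2},\dots$ of $\LL^mf$ with multiplicity, in order of increasing modulus.
Then the limits
\[
x_n=\lim_{m\to\infty}|z_{m,n}|^{1/2^m}
\]
exist, and $1\le a_nx_1\cdots x_n\le T_n$.
Every sequence $0<x_1\le x_2\le\cdots$ tending to infinity arises from exactly one such $f$.
\end{corollary}

We next describe infinite log-concavity in terms of the sequence itself.
Call $a\in\II$ \emph{balanced} if $\rho_0=\rho_1=\cdots$. This is automatic when $\sum a_nz^n$ is entire.
For a positive sequence, put
\[
s_n=1-\frac{a_{n-1}a_{n+1}}{a_n^2}\qquad(n\ge0),
\]
and let $\Delta$ denote the forward difference in $n$.

\begin{theorem}\label{thm:nec}
Let $a\in\II$ be positive and balanced. Then, for all $n\ge0$ and $k\ge1$,
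\begin{equation}\label{eq:first}
s_n\ge\frac1{T_n},\qquad \bigl|s_{n+1}^{-1/2}-s_n^{-1/2}\bigr|\le1,
\end{equation}
and
\begin{equation}\label{eq:nec}
|\Delta^k\log s_n|\le k!\,2^{k^2/4+18k}\,s_n^{k/2}.
\end{equation}
\end{theorem}

The first inequality in~\eqref{eq:first} is the analogue of Newton's inequality for this class. It is an equality for $a=T$.
The bound~\eqref{eq:nec} turns infinitely many sign conditions into quantitative smoothness, as Bernstein's theorem~\cite{Ber} does for absolutely monotone functions.
It shows that, for each $Q>2^{1/4}$,
\begin{equation}\label{eq:S}
|\Delta^k\log s_n|\le c\,Q^{k^2}s_n^{k/2}\qquad\text{for all }k\ge1,
\end{equation}
where $c$ depends only on $Q$. With smaller constants, the same condition is sufficient.

\begin{theorem}\label{thm:suff}
For each $1<Q<2^{1/8}$ there is $c>0$ with the following property.
If $a$ is a positive sequence such that $s_n>0$ and~\eqref{eq:S} holds at every $n\ge0$, then $a$ is strictly infinitely log-concave.
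For $Q>2^{1/8}$, no $c>0$ has this property.
\end{theorem}

The closest earlier results are \cite[Lemma~3.4]{LM} and the criterion of~\cite[Section~2]{XZZ}, both of which use a holomorphic interpolation of the ratios.
Theorem~\ref{thm:suff} relies on their observation that $\LL$ roughly doubles the logarithmic ratios, but it needs no interpolation.

We give two applications.
The first is a growth gap for integer sequences, in the spirit of P\'olya's theorem~\cite{Pol} on integer-valued entire functions.

\begin{theorem}\label{thm:int}
\begin{itemize}
\item[\rm(i)] Let $a$ be a strictly infinitely log-concave sequence of integers. If $a_n\le n^{\kappa\log_2n}$ for some $\kappa<1$ and all large $n$, then $a_n$ agrees with a polynomial in $n$ for all large $n$.
\item[\rm(ii)] For each $\kappa>2$, there are uncountably many strictly infinitely log-concave sequences of integers with $a_n=n^{(\kappa+o(1))\log_2n}$.
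\end{itemize}
\end{theorem}

The second measures how much information the theorem of Liu and Mao carries about the numbers $\lambda_n$. Put
\[
\omega_\kappa(n)=(n+1)^{-\kappa\log_2(n+1)}.
\]

\begin{theorem}\label{thm:xi}
If $\kappa>1/2$, there is $\varepsilon>0$ such that every positive sequence with
$|\log(a_n/\lambda_n)|\le\varepsilon\,\omega_\kappa(n)$ for all $n$ is strictly infinitely log-concave.
If $0<\kappa<1/2$ and $n$ is large, then multiplying the single term $\lambda_n$ by $e^{-\omega_\kappa(n)}$ destroys this property.
\end{theorem}

We do not know whether the constant $1/4$ in~\eqref{eq:nec} is optimal, and Theorem~\ref{thm:int} leaves the range $1\le\kappa\le2$ open.

The main idea is to run $\LL$ backward.
The relation $\LL a=a'$ can be written as
\[
a_n=\sqrt{a'_n+a_{n-1}a_{n+1}},
\]
and the right-hand side increases with each of its arguments.
Thus the inverse problem obeys a maximum principle and can be solved by the classical method of sub- and supersolutions.
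The limit $b$ is modelled on the B\"ottcher coordinate of complex dynamics~\cite[Section~9]{Mil} and on Graeffe's root-squaring method.
The numbers $\rho_m$ are boundary conditions at $n=\infty$, similar to the flux conditions for logarithmic diffusion~\cite{RV}.
Each backward step gains two orders of smoothness, and this leads to Theorem~\ref{thm:nec}.

Section~\ref{sec:prelim} collects notation and three basic lemmas.
In Section~\ref{sec:data}, we recover a sequence from its data.
Section~\ref{sec:balanced} derives the estimates for balanced sequences, and Section~\ref{sec:smooth} follows the iteration forward for smooth sequences.
These results are assembled in Section~\ref{sec:proofs}.

%=================================================
\section{Preliminaries}\label{sec:prelim}
%=================================================
This section records elementary properties of $\CC$, the recurrence for the logarithmic ratios, and a family of norms.

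For $x\in\CC$, the ratios $x_{n+1}/x_n$ are nonincreasing as long as they are defined.
Hence $(x_n/x_0)^{1/n}$ is nonincreasing, and
\begin{equation}\label{eq:rho}
\rho(x)=\inf_{n\ge1}(x_n/x_0)^{1/n},\qquad x_{n+1}\ge\rho(x)\,x_n .
\end{equation}
The set $\CC$ is closed under products, positive powers, and limits with positive initial term.
If $w\in\CC$ and $x\ge0$, then $w_{n-1}w_{n+1}\le w_n^2$ gives
\begin{equation}\label{eq:mult}
\LL(wx)\ge w^2\,\LL x .
\end{equation}
We have $T\in\CC$, $\rho(T)=1$ and $\LL T=T$.
The last identity, noted in~\cite{MS,MeS}, amounts to $(n+1)(n+2)-n(n+3)=2$.

\begin{lemma}\label{lem:env}
Let $b\in\CC$ and $r\ge\rho(b)$. If $r=\rho(b)$, then $b^{[r]}=b$.
If $r>\rho(b)$, there is $d\ge0$ with $b_d>0$ such that $b^{[r]}_n=b_n$ for $n\le d$ and $b^{[r]}_n=b_dr^{n-d}$ for $n\ge d$.
In both cases $b^{[r]}\in\CC$ and $\rho(b^{[r]})=r$.
\end{lemma}

\begin{proof}
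The first case follows from~\eqref{eq:rho}.
In the second, let $d$ be the least index with $b_{d+1}<rb_d$.
Then $b_{k+1}\ge rb_k$ for $k<d$ and $b_{k+1}\le rb_k$ for $k\ge d$, which gives the formula.
The successive ratios of $b^{[r]}$ are nonincreasing and eventually equal to $r$.
\end{proof}

Write $A_{m,n}=(\LL^ma)_n$. Whenever $A_{m,n}>0$, and $s_{m,n}>0$ for the last two quantities, set
\[
s_{m,n}=\frac{A_{m+1,n}}{A_{m,n}^2},\qquad
v_{m,n}=\log s_{m,n},\qquad
\ell_{m,n}=s_{m,n}^{-1/2}.
\]
Note that $s_{m,0}=1$. For $n\ge1$, whenever the three entries below are positive, set
\[
g_{m,n}=\log\frac{A_{m,n}^2}{A_{m,n-1}A_{m,n+1}}=-\log(1-s_{m,n}).
\]
We write $A_m$, $v_m$, $g_m$ for these quantities as functions of $n$, and we abbreviate $s_n=s_{0,n}$ and $\ell_n=\ell_{0,n}$.
If $g_{m,n}>0$, then $s_{m,n}\le g_{m,n}$ and $v_{m,n}=h(g_{m,n})$, where $h(t)=\log(1-e^{-t})$.
Taking second differences in $\log A_{m+1}=2\log A_m+v_m$ gives the recurrence of~\cite{LM,XZZ},
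\begin{equation}\label{eq:rec}
g_{m+1,n}=2g_{m,n}-(v_{m,n-1}-2v_{m,n}+v_{m,n+1}),
\end{equation}
valid for $n\ge1$ whenever its right-hand side is defined.

We say that an index $n\ge1$ \emph{escapes} if, for some $M\ge0$, we have $A_{m,n}>0$ for $m\le M$, and $g_{M,n}$ is defined and greater than $1$.
This is an open condition on finitely many terms of $a$.
The next lemma is a form of \cite[Lemma~5.1]{LM}, and we recall its short proof.

\begin{lemma}\label{lem:closure}
If $a$ is positive and every $n\ge1$ escapes, then $a$ is strictly infinitely log-concave.
\end{lemma}

\begin{proof}
Let $n$ escape at step $M_n$. We show by induction on $m$ that $A_m$ is positive and that $g_{m,n}>1$ whenever $m\ge M_n$.
This is clear for $m=0$. Assume it for $m$.
Then $A_{m+1,0}=A_{m,0}^2>0$. For $n\ge1$, we have $A_{m+1,n}>0$ by hypothesis if $m<M_n$, and because $g_{m,n}>0$ otherwise.
Since $0<A_{m+1}\le A_m^2$, for $m\ge M_n$ we get
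$e^{g_{m+1,n}}\ge(e^{g_{m,n}}-1)^2>(e-1)^2>e$.
The case $m+1=M_n$ holds by hypothesis.
\end{proof}

For a real function $f$ on a finite interval $W$ of integers, put
\[
p_k(f)=\max\{|\Delta^kf(j)|:\ j\in W,\ j+k\in W\},
\]
with $p_k(f)=0$ if there is no such $j$. Given $Q\ge1$, $\eta>0$ and $0\le K\le\infty$, define
\begin{equation}\label{eq:norm}
[f]=\sum_{1\le k\le K}\frac{p_k(f)}{k!\,Q^{k^2}\eta^k},\qquad \|f\|=p_0(f)+[f].
\end{equation}
Unless stated otherwise, $K=\infty$. These are discrete versions of the norms of Dales and Davie~\cite{DD}.

\begin{lemma}\label{lem:alg}
The norm~\eqref{eq:norm} has the following properties.
\begin{itemize}
\item[\rm(i)] $\|f_1f_2\|\le\|f_1\|\,\|f_2\|$.
\item[\rm(ii)] $\|e^f\|\le\exp(\max f+[f])$.
\item[\rm(iii)] Let $\Psi$ be holomorphic on $|z|\le r$ and real for real $z$, with $\Psi(0)=0$ and $|\Psi|\le B$. If $\|f\|\le r/2$, then $\|\Psi(f)\|\le2B\|f\|/r$.
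\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Leibniz rule
\[
\Delta^k(f_1f_2)(j)=\sum_{i=0}^k\binom ki\Delta^if_1(j)\,\Delta^{k-i}f_2(j+i)
\]
and the inequality $k^2\ge i^2+(k-i)^2$.
For large $N$ we have $\|1+f/N\|=1+(\max f+[f])/N$. Applying (i) to $(1+f/N)^N$ and letting $N\to\infty$ gives (ii).
For (iii), the $i$th Taylor coefficient of $\Psi$ is at most $Br^{-i}$ in modulus, so $\|\Psi(f)\|\le B\sum_{i\ge1}(\|f\|/r)^i$.
\end{proof}

%=================================================
\section{Recovering a sequence from its data}\label{sec:data}
%=================================================
Here we prove that each element of $\DD$ is the data of exactly one sequence in $\II$.

First observe that the data of any $a\in\II$ lie in $\DD$.
Indeed, $0\le A_{m+1}\le A_m^2$, so the sequences $A_m^{1/2^m}\in\CC$ decrease, and they all begin with $a_0$.
Thus $b\in\CC$ and $(\rho_m)$ is nonincreasing. By~\eqref{eq:rho},
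\[
\inf_m\rho_m=\inf_{n\ge1}\,\inf_m\bigl(A_{m,n}^{1/2^m}/a_0\bigr)^{1/n}=\rho(b).
\]
It is also immediate that
\begin{equation}\label{eq:shift}
\LL a\ \text{ has data }\ \bigl(b^2,(\rho_{m+1}^2)_{m\ge0}\bigr).
\end{equation}

Our basic tool is the following comparison principle.

\begin{lemma}\label{lem:comp}
Let $x,y\in\CC$. If $\LL x\le\LL y$ and $\rho(x)\le\rho(y)$, then $x\le y$.
\end{lemma}

\begin{proof}
Clearly $x_0\le y_0$. Suppose that $n\ge1$ is the first index with $x_n>y_n$.
Put $t_j=y_j/x_j$ whenever $x_j>0$. Then $t_n<1\le t_{n-1}$, so $\theta=t_n/t_{n-1}$ lies in $[0,1)$.
We claim that
\begin{equation}\label{eq:claim}
x_j>0,\qquad t_j<1,\qquad t_j\le\theta t_{j-1}\qquad(j\ge n).
\end{equation}
This holds for $j=n$. Assume it for some $j$.
The hypothesis gives $x_{j-1}x_{j+1}\ge x_j^2-y_j^2>0$.
Hence $x_{j+1}>0$, and $c_j=x_{j-1}x_{j+1}/x_j^2$ lies in $(0,1]$.
Dividing $(\LL x)_j\le(\LL y)_j$ by $x_j^2$, we obtain
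\begin{equation}\label{eq:cj}
1-c_j\le t_j^2-c_jt_{j-1}t_{j+1}.
\end{equation}
Since $t_j^2(1-c_j)\le1-c_j$, it follows that $t_{j-1}t_{j+1}\le t_j^2$.
If $t_j>0$, this gives $t_{j+1}\le\theta t_j$.
If $t_j=0$, then $t_{j+1}=0$, because $y$ has no internal zeros.
This proves~\eqref{eq:claim}.

By~\eqref{eq:claim} and~\eqref{eq:cj}, we have $\sum_{j\ge n}(1-c_j)\le\sum_{j\ge n} t_j^2<\infty$. Therefore
\[
\rho(x)=\frac{x_n}{x_{n-1}}\prod_{j\ge n}c_j>0 .
\]
But~\eqref{eq:claim} also gives $\rho(y)\le\theta\rho(x)$, which contradicts $\rho(x)\le\rho(y)$.
\end{proof}

For an element $(b,(\rho_m))$ of $\DD$, put
\[
B_m=\bigl(b^{[\rho_m]}\bigr)^{2^m}.
\]
By Lemma~\ref{lem:env}, $B_m\in\CC$. Since $\rho_{m+1}\le\rho_m$, we have $b^{2^{m+1}}\le B_{m+1}\le B_m^2$.

\begin{lemma}\label{lem:bounds}
If $a\in\II$ has data $(b,(\rho_m))$, then $B_m\le A_m\le TB_m$ for every $m\ge0$.
\end{lemma}

\begin{proof}
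By~\eqref{eq:shift}, it is enough to treat $m=0$.
For $k\le n$, \eqref{eq:rho} gives $a_n\ge\rho_0^{n-k}a_k\ge\rho_0^{n-k}b_k$, which is the lower bound.

For the upper bound, fix $r>\rho_0$. By Lemma~\ref{lem:env}, $w=b^{[r]}$ is a positive sequence in $\CC$ with $\rho(w)=r>\rho(a)$.
The set $S=\{n:a_n>w_n\}$ is therefore finite. Put
\[
\mu_m=\sup_{n\ge0}\frac{A_{m,n}}{T_nw_n^{2^m}} .
\]
As $A_m\le a^{2^m}$, the quotient is at most $1$ outside $S$.
If $\mu_m>1$, the supremum is thus attained at some $n\in S$.
Then $A_m\le\mu_mTw^{2^m}$, with equality at $n$, and~\eqref{eq:mult} yields
\[
A_{m+1,n}\ge\mu_m^2\,\bigl(\LL(Tw^{2^m})\bigr)_n\ge\mu_m^2\,T_nw_n^{2^{m+1}}.
\]
So $\mu_m>1$ implies $\mu_{m+1}\ge\mu_m^2$.

Suppose that $\mu_0>1$. Then for each $m$ there is $n\in S$ with $A_{m,n}^{1/2^m}\ge\mu_0w_n$.
One index $n$ occurs for infinitely many $m$, and it satisfies $b_n\ge\mu_0w_n>w_n$. This is impossible, since $w\ge b$.
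Hence $a\le Tb^{[r]}$, and we let $r$ decrease to $\rho_0$.
\end{proof}

The factor $T$ in this lemma does not depend on $m$. This is what makes the data a complete invariant.

\begin{proposition}\label{prop:unique}
Let $a,a'\in\II$ have data $(b,(\rho_m))$ and $(b',(\rho'_m))$.
If $b\le b'$ and $\rho_m\le\rho_m'$ for all $m$, then $a\le a'$.
\end{proposition}

\begin{proof}
Fix $M\ge0$. Lemma~\ref{lem:bounds} gives $A_M\le TB_M\le TB'_M\le TA'_M$.
Suppose that $A_{m+1}\le T^{2\varepsilon}A'_{m+1}$ for some $m\ge0$ and $\varepsilon>0$. By~\eqref{eq:mult},
\[
\LL A_m\le T^{2\varepsilon}\LL A'_m\le\LL(T^\varepsilon A'_m).
\]
Moreover, $\rho(A_m)\le\rho(A'_m)=\rho(T^\varepsilon A'_m)$.
Lemma~\ref{lem:comp} now gives $A_m\le T^\varepsilon A'_m$.
After $M$ such steps we reach $a\le T^{1/2^M}a'$, and we let $M\to\infty$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every element of $\DD$ is the data of some $a\in\II$.
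\end{proposition}

\begin{proof}
On nonnegative arrays $Y=(Y_{m,n})_{m,n\ge0}$, with $Y_{m,-1}=0$, define the order-preserving map
\[
(\Phi Y)_{m,n}=\sqrt{Y_{m+1,n}+Y_{m,n-1}Y_{m,n+1}} .
\]
The inequality $\Phi Y\ge Y$ means that $\LL Y_m\le Y_{m+1}$ for all $m$, and likewise with both inequalities reversed.
Let $B$ and $TB$ be the arrays with rows $B_m$ and $TB_m$.

\step{The lower barrier.}
By Lemma~\ref{lem:env}, at each $n$ either $B_{m,n}=b_n^{2^m}$, or $B_m$ is geometric on $\{n-1,n,n+1\}$.
In the first case $(\LL B_m)_n\le b_n^{2^{m+1}}\le B_{m+1,n}$. In the second, $(\LL B_m)_n=0$.
Thus $\Phi B\ge B$.

\step{The upper barrier.}
By~\eqref{eq:mult}, $\LL(TB_m)\ge TB_m^2\ge TB_{m+1}$. Thus $\Phi(TB)\le TB$.

\step{The limit.}
The arrays $\Phi^jB$ increase with $j$ and stay below $TB$.
Their limit $A$ satisfies $\Phi A=A$, so
\[
A_{m+1}=\LL A_m,\qquad B_m\le A_m\le TB_m .
\]
Each $A_m$ has the same support as $B_m$, and hence $A_0\in\II$.
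The same bounds give $\rho(A_m)=\rho_m^{2^m}$ and
$\lim_mA_m^{1/2^m}=\lim_mb^{[\rho_m]}=b^{[\rho(b)]}=b$.
\end{proof}

%=================================================
\section{The case of balanced sequences}\label{sec:balanced}
%=================================================
Throughout this section, $a\in\II$ is positive and balanced.
Then $B_m=b^{2^m}$, so Lemma~\ref{lem:bounds} shows that $b$ and all $A_m$ are positive.
By~\eqref{eq:shift}, each $A_m$ is again balanced.
Every estimate proved for $a$ therefore holds for all its iterates.

\subsection{Estimates of the ratios}

\begin{lemma}\label{lem:newton}
We have $s_n\ge1/T_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $u^{(j)}\in\II$ be the sequence with $b=(1,0,0,\dots)$, $\rho_0=\dots=\rho_j=1$, and $\rho_m=0$ for $m>j$.
By the results of Section~\ref{sec:data},
\[
u^{(0)}=(1,1,\dots),\qquad \LL u^{(j+1)}=u^{(j)},\qquad 1\le u^{(j)}\le u^{(j+1)}\le T .
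\]
The limit of $u^{(j)}$ is fixed by $\LL$ and lies between $1$ and $T$. It has the same data as $T$, so it equals $T$.

We show by induction on $j$ that $a/u^{(j)}\in\CC$ for every positive balanced $a$. This is clear for $j=0$.
Assume it for $j$, and apply it to $\LL a$. Then $w=(\LL a/u^{(j)})^{1/2}$ lies in $\CC$, and
\[
\LL(wu^{(j+1)})\ge w^2u^{(j)}=\LL a,\qquad \rho(wu^{(j+1)})=\rho(\LL a)^{1/2}=\rho(a).
\]
Lemma~\ref{lem:comp} gives $a\le wu^{(j+1)}$, that is,
\[
\frac{\LL a}{a^2}\ge\frac{u^{(j)}}{(u^{(j+1)})^2}=\frac{\LL u^{(j+1)}}{(u^{(j+1)})^2}.
\]
This says precisely that $a/u^{(j+1)}$ is log-concave, which closes the induction.
Letting $j\to\infty$ in the last display proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lip}
For all $m,n\ge0$, we have $|\ell_{m,n+1}-\ell_{m,n}|\le1$ and
\begin{equation}\label{eq:dv}
|v_{m,n+1}-v_{m,n}|\le\frac{2}{\min(\ell_{m,n},\ell_{m,n+1})}\le\frac{4}{\max(\ell_{m,n},\ell_{m,n+1})}.
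\end{equation}
\end{lemma}

\begin{proof}
We may take $m=0$. Since $A_1$ is log-concave, for $n\ge1$ we have
\[
\ell_{n-1}\ell_{n+1}=\frac{a_{n-1}a_{n+1}}{\sqrt{A_{1,n-1}A_{1,n+1}}}
\ge\frac{a_n^2-A_{1,n}}{A_{1,n}}=\ell_n^2-1 .
\]
Now let $x,y,z>0$ satisfy $xz\ge y^2-1$, and suppose that $y-1\ge\theta x$ with $\theta>1$.
Then $z\ge\theta(y+1)$, and so $z-1\ge\theta y$.
Thus a jump of $\ell$ by more than $1$ persists in the direction in which $\ell$ increases.
Toward the right, it forces exponential growth, contrary to $\ell_n\le\sqrt{T_n}$.
Toward the left, it forces $\ell_0>\ell_1+1$, contrary to $\ell_0=1$.
This proves the first assertion.
The second follows because $v_{0,n}=-2\log\ell_n$ and $\ell_n\ge1$.
\end{proof}

In particular, $\ell_n\le n+1$. The next lemma limits how fast $\ell_{m,n}$ can shrink under iteration.

\begin{lemma}\label{lem:scale}
For all $m,n\ge0$, we have $\ell_{m,n}\ge2^{-m-13}\ell_n$.
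\end{lemma}

\begin{proof}
Put $L=\ell_n$. As $\ell_{m,n}\ge1$, we may assume that $L\ge2^{13}$. Let
\[
R=L/2,\qquad \phi_j=\max\{0,1-|j-n|/R\},\qquad \sigma_m=\sum_j\phi_j^2\,g_{m,j}.
\]
The support of $\phi$ has at most $3R$ elements, and it lies in $j\ge1$ because $n\ge L-1$.
On this support $\ell_j\ge R$, so $g_{0,j}\le2s_j\le2/R^2$. Hence $R\sigma_0\le6$.

By~\eqref{eq:rec} and summation by parts,
\[
\sigma_{m+1}=2\sigma_m+\sum_{j\ge0}(\phi_{j+1}^2-\phi_j^2)(v_{m,j+1}-v_{m,j}).
\]
Here $|\phi_{j+1}^2-\phi_j^2|\le(\phi_j+\phi_{j+1})/R$.
Using~\eqref{eq:dv}, the Cauchy--Schwarz inequality and $\ell_{m,j}^{-2}\le g_{m,j}$, we bound the last sum by
\[
\frac8R\sum_j\frac{\phi_j}{\ell_{m,j}}\le\frac8R\sqrt{3R\,\sigma_m}.
\]
So $y_m=\sqrt{R\sigma_m}$ satisfies $y_{m+1}^2\le2y_m^2+8\sqrt3\,y_m\le(\sqrt2\,y_m+5)^2$.
This gives $y_{m+1}+13\le\sqrt2\,(y_m+13)$. Since $y_0<3$, we get $y_m\le16\cdot2^{m/2}$, or
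\begin{equation}\label{eq:mass}
\sigma_m\le2^{m+9}/L .
\end{equation}

Let $l=\ell_{m,n}$. If $l>R/2$, there is nothing to prove.
Otherwise, there are at least $l$ integers $j$ with $|j-n|\le l$, and for each of them $\phi_j\ge1/2$ and $\ell_{m,j}\le2l$.
Hence $\sigma_m\ge1/(16l)$, and~\eqref{eq:mass} gives $l\ge2^{-m-13}L$.
\end{proof}

\subsection{Estimates of the higher differences}

\begin{proposition}\label{prop:reg}
Suppose that $L=\ell_n\ge2^{16}$.
In~\eqref{eq:norm}, take $W=[n,n+L/2]\cap\mathbb Z$, $Q=2^{1/4}$ and $\eta=2^{18}/L$. Then
\[
[v_0]\le1,\qquad \|g_0\|\le\eta^2/64 .
\]
\end{proposition}

\begin{proof}
Put $\varepsilon_m=2^{m+14}/L$ and $\eta_m=16\varepsilon_m$, and choose $M\ge0$ with $1/8<\varepsilon_M\le1/4$.
By Lemmas~\ref{lem:lip} and~\ref{lem:scale}, $\ell_{m,j}\ge1/\varepsilon_m$ for $j\in W$. Therefore
\begin{equation}\label{eq:low}
\max_We^{v_m}\le\varepsilon_m^2,\qquad p_1(v_m)\le2\varepsilon_m .
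\end{equation}
Let $[\,\cdot\,]_{m,K}$ and $\|\cdot\|_{m,K}$ be given by~\eqref{eq:norm} with $\eta_m$ in place of $\eta$. Their weights are
$w_{m,k}=k!\,2^{k^2/4}\eta_m^k$, and
\begin{equation}\label{eq:weights}
w_{m,k+2}\ge\eta_m^2\,2^kw_{m,k}=\eta_m^2\,w_{m+1,k}.
\end{equation}
We prove by induction on $K$ that
\begin{equation}\label{eq:ind}
[v_m]_{m,K}\le1,\qquad \|g_m\|_{m,K}\le4\varepsilon_m^2\qquad(0\le m\le M).
\end{equation}

\step{The bound for $g_m$.}
The first inequality in~\eqref{eq:ind} implies the second.
Indeed, it gives $\|e^{v_m}\|_{m,K}\le e\varepsilon_m^2$, by Lemma~\ref{lem:alg}(ii) and~\eqref{eq:low}.
Since $g_m=\sum_{i\ge1}e^{iv_m}/i$, it follows that
\[
\|g_m\|_{m,K}\le\frac{e\varepsilon_m^2}{1-e/16}\le4\varepsilon_m^2 .
\]

\step{The bound for $v_m$.}
It is trivial for $K=0$. Let $K\ge1$, and assume~\eqref{eq:ind} for $K-1$.
For $m=M$, we have $p_k(v_M)\le2^{k-1}p_1(v_M)\le2^k/4$ and $\eta_M>2$, so $[v_M]_{M,K}\le(e-1)/4$.
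For $m<M$, the recurrence~\eqref{eq:rec} gives
\[
p_{k+2}(v_m)\le2p_k(g_m)+p_k(g_{m+1})\qquad(k\ge0).
\]
Together with~\eqref{eq:low} and~\eqref{eq:weights}, this yields
\[
[v_m]_{m,K}\le\frac{2\varepsilon_m}{\eta_m}
+\frac{2\|g_m\|_{m,K-1}+\|g_{m+1}\|_{m+1,K-1}}{\eta_m^2}
\le\frac18+\frac{8+16}{256}<1 .
\]
Thus~\eqref{eq:ind} holds for all $K$. The proposition is the case $m=0$, $K\ge L/2$.
\end{proof}

%=================================================
\section{The case of smooth sequences}\label{sec:smooth}
%=================================================
We now start from~\eqref{eq:S} and follow the iteration forward. In this section, $a$ is any positive sequence.

Two observations will be used repeatedly.
If $0<s_n<2/3$, then $s_n\le g_{0,n}<\log3$. So there is an integer $M(n)\ge1$ with
\begin{equation}\label{eq:M}
2\le2^{M(n)}g_{0,n}<4,\qquad M(n)<2+2\log_2\ell_n\le4\ell_n .
\end{equation}
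Next, if~\eqref{eq:S} holds at the index $j$ with $c\le1$ and $Q\le2$, then the case $k=1$ gives $|\log(\ell_{j+1}/\ell_j)|\le c/\ell_j$. Hence
\begin{equation}\label{eq:slow}
|\ell_{j+1}-\ell_j|\le2c .
\end{equation}

\subsection{Estimate of the iterated ratios}

\begin{lemma}\label{lem:forward}
For each $1<Q<2^{1/8}$ there is $c_Q\in(0,1/48]$ with the following property.
Suppose that $0<s_n<2/3$ and $n>M=M(n)$.
Suppose also that $s_j>0$, and that~\eqref{eq:S} holds with $c=c_Q$, at every index $j\ge n-M$.
Then, for $0\le m\le M$ and $|j-n|\le M-m$, the number $g_{m,j}$ is defined and
\begin{equation}\label{eq:double}
\frac34\le\frac{g_{m,j}}{2^mg_{0,n}}\le\frac54 .
\end{equation}
In particular, $n$ escapes.
\end{lemma}

\begin{proof}
Write $c=c_Q$, $s=s_n$, $g=g_{0,n}$ and $L=\ell_n$. Fix $\beta$ with $Q^4<\beta<\sqrt2$.
Let $\|\cdot\|_m$ be the norm~\eqref{eq:norm} on $W_m=\{j:|j-n|\le M-m\}$ with $\eta=\eta_m=\beta^m/L$.
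Then $\|f\|_{m+1}\le\|f\|_m$. We will show that
\[
E_m=\left\|\frac{g_m}{2^mg}-1\right\|_m\le\frac14\qquad(0\le m\le M).
\]

\step{The initial ratios.}
By~\eqref{eq:M} and~\eqref{eq:slow}, $|\ell_j/L-1|\le8c\le1/6$ on $W_0$.
Hence $|v_{0,j}-v_{0,n}|\le32c$ and $s_j^{1/2}\le2/L$ there, and~\eqref{eq:S} gives
\[
\|v_0-v_{0,n}\|_0\le32c+c\sum_{k\ge1}\frac{2^k}{k!}\le40c .
\]
As $s<2/3$, the function $\Psi(z)=\log(1-se^z)/\log(1-s)-1$ is holomorphic and bounded by $10$ on $|z|\le1/4$.
Since $g_0/g-1=\Psi(v_0-v_{0,n})$, Lemma~\ref{lem:alg}(iii) gives $E_0\le3200c$, provided that $c\le1/320$.

\step{One iteration.}
Suppose that $m<M$, that $g_m$ is defined on $W_m$, and that $E_m\le1/4$.
Then $g_m>0$ on $W_m$. So $A_{m+1}>0$ on $W_m$, and $g_{m+1}$ is defined on $W_{m+1}$.
For $t>0$ and $|z|\le1/2$,
\[
\left|\frac{d}{dz}h(t(1+z))\right|=\frac{t}{|e^{t(1+z)}-1|}\le\frac{t}{e^{t/2}-1}\le2 .
\]
Applying Lemma~\ref{lem:alg}(iii) to $h(t(1+z))-h(t)$ with $t=2^mg$, we obtain
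\[
\|v_m-h(2^mg)\|_m\le4E_m .
\]
The weight of order $k+2$ in $\|\cdot\|_m$, divided by the weight of order $k$ in $\|\cdot\|_{m+1}$, is
\[
(k+1)(k+2)\,Q^{4k+4}\beta^{-k}\eta_m^2\le C\eta_m^2,
\]
where $C$ depends only on $Q$ and $\beta$.
Hence the centered second difference of $v_m$ has $\|\cdot\|_{m+1}$-norm at most $4C\eta_m^2E_m$.
Now $\eta_m^2=\beta^{2m}s\le\beta^{2m}g$, so~\eqref{eq:rec} gives
\[
E_{m+1}\le\bigl(1+2C(\beta^2/2)^m\bigr)E_m .
\]

The product $P$ of these factors over all $m\ge0$ converges, because $\beta^2<2$.
Choosing $c$ with $3200cP\le1/4$ closes the induction and proves~\eqref{eq:double}.
Finally, $g_{M,n}\ge\frac34\,2^Mg>1$, so $n$ escapes.
\end{proof}

\subsection{Perturbations of the sequence}

\begin{lemma}\label{lem:sens}
Let $a$ and $n$ satisfy the hypotheses of Lemma~\ref{lem:forward}.
Let $a'$ be obtained by multiplying the term $a_n$ by $e^{-t}$, where $t>0$.
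If $a'$ is strictly infinitely log-concave, then $t\le2^{-M^2/2+5M}$, where $M=M(n)$.
\end{lemma}

\begin{proof}
Primes refer to $a'$. For $|j-n|\le M-m$, put
\[
D_{m,j}=(-1)^{j-n}(g_{m,j}-g'_{m,j}),\qquad
H_{m,j}=(-1)^{j-n}\bigl(h(g_{m,j})-h(g'_{m,j})\bigr).
\]
Then $D_{0,n}=2t$, $D_{0,n\pm1}=t$, and the other $D_{0,j}$ vanish. By~\eqref{eq:rec},
\[
D_{m+1,j}=2D_{m,j}+H_{m,j-1}+2H_{m,j}+H_{m,j+1}.
\]
Since $h$ is increasing, $H_{m,j}$ has the sign of $D_{m,j}$. By induction, all these numbers are nonnegative.

For $m<M$, \eqref{eq:M} and~\eqref{eq:double} give $g_{m,n}<5\cdot2^{m-M}\le5/2$.
The function $h$ is concave, and $h'(x)=1/(e^x-1)\ge1/(5x)$ for $0<x\le5/2$. Therefore
\[
D_{m+1,n}\ge2H_{m,n}\ge2h'(g_{m,n})D_{m,n}\ge2^{M-m-4}D_{m,n}.
\]
As $g'_{M,n}>0$, we conclude that $5>g_{M,n}>D_{M,n}\ge2t\cdot2^{M(M+1)/2-4M}$, which implies the stated bound.
\end{proof}

Let $0<\alpha\le2$. We call a positive sequence \emph{$\alpha$-regular} if, for some constant $C$ and all large $n$,
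\begin{equation}\label{eq:regular}
s_n=n^{-\alpha+o(1)},\qquad n^2s_n\to\infty,\qquad
|\Delta^k\log s_n|\le k!\,(C/n)^k\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:pert}
Let $a$ be $\alpha$-regular. Let $Q>1$, $0<c\le1$ and $\kappa>\alpha^2/(16\log_2Q)$.
There is $n_0$ with the following property.
If $a'$ is positive and $|\log(a'_i/a_i)|\le\omega_\kappa(i)$ for all $i$, then at every index $j\ge n_0$ we have $s_j/4\le s'_j\le4s_j$, and $a'$ satisfies~\eqref{eq:S}.
\end{lemma}

\begin{proof}
Put $q=\log_2Q$, and choose $\kappa'$ with $\alpha^2/(16q)<\kappa'<\kappa$.
All thresholds below are independent of $a'$ and $k$.
Since $\ell_j/j\to0$ and $k!\,Q^{-k^2}$ is bounded, \eqref{eq:regular} gives, for large $j$,
\begin{equation}\label{eq:base}
|\Delta^k\log s_j|\le\frac c2\,Q^{k^2}(2\ell_j)^{-k}\qquad(k\ge1).
\end{equation}
We have $1-s'_i=(1-s_i)e^{\theta}$ with $|\theta|\le4\omega_\kappa(i-1)$.
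Hence, for large $j$ and all $i\ge j$, the number $s_i'$ is positive and
\begin{equation}\label{eq:noise}
\left|\log\frac{s'_i}{s_i}\right|\le\frac{16\,\omega_\kappa(i-1)}{s_i}\le\frac c2\,2^{-\kappa'(\log_2j)^2}.
\end{equation}
In particular, $s_j/4\le s_j'\le4s_j$.
Let $x=\log_2(4\ell_j)=(\alpha/2+o(1))\log_2j$. For large $j$,
\[
-\kappa'(\log_2j)^2\le-\frac{x^2}{4q}\le qk^2-kx .
\]
So the $k$th difference of $\log(s'/s)$ at $j$ is at most $2^k\cdot\frac c2\,Q^{k^2}(4\ell_j)^{-k}$ in modulus.
Adding~\eqref{eq:base} and using $(2\ell_j)^{-2}\le s'_j$ proves the lemma.
\end{proof}

These lemmas determine the exponent of stability of an $\alpha$-regular sequence.

\begin{proposition}\label{prop:stab}
Let $a$ be $\alpha$-regular, and suppose that every $n\ge1$ escapes.
\begin{itemize}
\item[\rm(i)] If $\kappa>\alpha^2/2$, there is $\varepsilon>0$ such that every positive sequence $a'$ with $|\log(a'_n/a_n)|\le\varepsilon\,\omega_\kappa(n)$ for all $n$ is strictly infinitely log-concave.
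\item[\rm(ii)] If $0<\kappa<\alpha^2/2$ and $n$ is large, then the sequence obtained by multiplying $a_n$ by $e^{-\omega_\kappa(n)}$ is not strictly infinitely log-concave.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), choose $1<Q<2^{1/8}$ with $\kappa>\alpha^2/(16\log_2Q)$, and let $\varepsilon\le1$.
Apply Lemma~\ref{lem:pert} with $c=c_Q$.
Uniformly in $a'$, we have $s'_n\to0$, and the number $M(n)$ formed from $a'$ is $O(\log n)$.
By Lemma~\ref{lem:forward}, every $n\ge n_1$ escapes for $a'$, where $n_1$ does not depend on $a'$ or $\varepsilon$.
The finitely many indices $1\le n<n_1$ escape for $a$, and hence also for $a'$ if $\varepsilon$ is small.
Lemma~\ref{lem:closure} now gives (i).

For (ii), Lemma~\ref{lem:pert} with $a'=a$ shows that $a$ satisfies the hypotheses of Lemma~\ref{lem:forward} at all large $n$.
Here $M=(\alpha+o(1))\log_2n$, so $\omega_\kappa(n)>2^{-M^2/2+5M}$ for large $n$, and Lemma~\ref{lem:sens} applies.
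\end{proof}

%=================================================
\section{Proofs of the main theorems}\label{sec:proofs}
%=================================================
It remains to put together the results of Sections~\ref{sec:data}--\ref{sec:smooth}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Proposition~\ref{prop:exist} gives surjectivity.
Proposition~\ref{prop:unique} gives injectivity and the monotonicity of the inverse.
The bounds for $a_n$ are the case $m=0$ of Lemma~\ref{lem:bounds}.
That lemma also shows that $A_m$ has the support of $B_m$.
By Lemma~\ref{lem:env}, $B_m$ is positive exactly when $b$ is positive or $\rho_m>0$.
\end{proof}

\begin{remark}
By~\eqref{eq:shift}, $\LL$ acts on the data by squaring $b$ and shifting the sequence $r_m=\rho_m^{2^m}$.
The strictly infinitely log-concave sequences fixed by $\LL^p$ are therefore those with $b=(1,1,\dots)$ and with $(r_m)$ any sequence of period $p$ such that $1\le r_{m+1}\le r_m^2$.
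For $p\le2$, they belong to the families found in~\cite{MeS}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:entire}]
By Theorem~\ref{thm:class}, these functions correspond to the data with all $\rho_m=0$, $b$ positive and $b_0=1$.
Equivalently, they correspond to the nondecreasing positive sequences $x_n=b_{n-1}/b_n$ that tend to infinity.
The inequalities for $a_n$ say that $b\le a\le Tb$.

To identify $x_n$, let $r>0$ differ from every $x_j$, and let $n$ be the number of $j$ with $x_j<r$.
The numbers $\theta_j=b_jr^j/(b_nr^n)$ are less than $1$ for $j\ne n$, and they decay faster than any geometric sequence.
On the circle $|z|=r^{2^m}$, Lemma~\ref{lem:bounds} gives
\[
\sum_{j\ne n}\frac{|A_{m,j}z^j|}{|A_{m,n}z^n|}\le\sum_{j\ne n}T_j\theta_j^{2^m}\longrightarrow0\qquad(m\to\infty).
\]
By Rouch\'e's theorem, $\LL^mf$ has exactly $n$ zeros inside this circle for large $m$.
As this holds for every such $r$, we get $|z_{m,n}|^{1/2^m}\to x_n$ for each $n\ge1$.
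\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
The inequalities~\eqref{eq:first} are Lemmas~\ref{lem:newton} and~\ref{lem:lip}. Put $L=\ell_n$.
If $L\ge2^{16}$ and $k\le L/2$, then~\eqref{eq:nec} follows from the bound $[v_0]\le1$ in Proposition~\ref{prop:reg}.
In the other cases, $k!\,(2^{18}/L)^k\ge2^k$; for $k>L/2$ this uses $k!\ge(k/e)^k$.
This suffices, since~\eqref{eq:dv} gives $|\Delta^k\log s_n|\le2^k$.
\end{proof}

The next two proofs use a family of examples. Fix $\gamma>0$. For $N\ge1$ with $N^2\ge2\gamma$, put
\[
S(x)=\frac{N^2+\gamma\log(1+x/N)}{(x+N)^2}.
\]
Then $S(0)=1$ and $0<S(x)<1$ for $x>0$. Define $a^*$ by $a^*_0=1$ and
\[
\log\frac{a^*_n}{a^*_{n-1}}=-\sum_{j\ge n}\log(1-S(j))\qquad(n\ge1).
\]
This sequence has $s_n=S(n)\sim\gamma n^{-2}\log n$, and so $\log a^*_n\sim\frac\gamma2(\log n)^2$.
For $x\ge0$ and $|z-x|\le(x+N)/2$, both $z+N$ and the numerator of $S(z)$ differ from their values at $x$ by at most one half of those values.
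Hence $|\log(S(z)/S(x))|\le3\log2<3$.
A $k$th difference at $n$ is an average of the $k$th derivative over $[n,n+k]$, so Cauchy's estimate gives
\begin{equation}\label{eq:model}
|\Delta^k\log S(n)|\le3\,k!\left(\frac2{n+N}\right)^k\le3\,k!\left(\frac2N\right)^kS(n)^{k/2}.
\end{equation}
Thus $a^*$ is $2$-regular. Given any $Q>1$ and $c>0$, it satisfies~\eqref{eq:S} at all $n\ge0$ once $N$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $1<Q<2^{1/8}$, take $c=c_Q$, and let $n\ge1$.
If $s_n\ge2/3$, then $g_{0,n}\ge\log3>1$, so $n$ escapes.
Otherwise $\ell_n>6/5$. Since $\ell_0=1$, \eqref{eq:slow} gives $2cn\ge\ell_n-1>\ell_n/6$.
As $c\le1/48$, it follows that $n>4\ell_n>M(n)$, and $n$ escapes by Lemma~\ref{lem:forward}.
Lemma~\ref{lem:closure} proves the first assertion.

Now let $Q>2^{1/8}$ and $0<c\le1$.
Take $a^*$ with $\gamma=1$ and with $N$ so large that~\eqref{eq:S} holds with the constants $c/2$ and $Q$, and that every index escapes by the preceding paragraph.
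Choose $\kappa$ with $1/(4\log_2Q)<\kappa<2$.
For large $n$, let $a'$ be obtained by multiplying $a^*_n$ by $e^{-\omega_\kappa(n)}$.
By Proposition~\ref{prop:stab}(ii), $a'$ is not strictly infinitely log-concave.
By Lemma~\ref{lem:pert}, it satisfies~\eqref{eq:S} at all $j\ge n_0$, where $n_0$ does not depend on $n$.
For $j<n_0$, we have $s'_j=s_j$, and $\Delta^k\log s_j$ changes by at most $2^k\max_i|\log(s'_i/s_i)|$.
This maximum tends to $0$ as $n\to\infty$, by~\eqref{eq:noise}, while $2^{-k}Q^{k^2}s_j^{k/2}$ has a positive lower bound over $j<n_0$ and $k\ge1$.
So, for large $n$, the sequence $a'$ satisfies~\eqref{eq:S} at every index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We treat the two parts in turn.

\step{Proof of (i).}
The $A_{m,n}$ are positive integers, so $1\le A_{m,n}\le a_n^{2^m}$. Hence $\rho_m=1$ for all $m$, and $a$ is balanced.
The sequence $y_n=\log a_n$ is nonnegative and concave, and its increments decrease to $0$.
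Fix a large $n$, and put $D=y_n-y_{n-1}$ and $L=\ell_n$. By Lemma~\ref{lem:lip} and concavity,
\begin{equation}\label{eq:D}
\frac1L\le\sum_{i\ge0}\frac1{(L+i)^2}\le\sum_{j\ge n}g_{0,j}=D\le\frac{y_n}{n}=O\!\left(\frac{(\log n)^2}{n}\right).
\end{equation}
In particular, Proposition~\ref{prop:reg} applies. Its interval $W$ lies in $[n,2n]$, since $L\le n+1$.

Use the norm~\eqref{eq:norm} on $W$ with $Q=2^{1/4}$ and $\eta=2^{18}D$.
As $\eta\ge2^{18}/L$, we still have $\|g_0\|\le\eta^2/64$.
Also $p_1(y)\le D$ and $p_{k+2}(y)\le p_k(g_0)$, so
\[
[y]\le\frac D\eta+\frac{\|g_0\|}{\eta^2}<1 .
\]
Lemma~\ref{lem:alg}(ii) now gives
\[
|\Delta^ka_n|\le e\,a_{2n}\,k!\,2^{k^2/4}(2^{18}D)^k\qquad(1\le k\le L/2).
\]
Let $K(n)=\lfloor2\log_2n\rfloor$, and take $k=K(n)$ or $k=K(n)+1$.
By~\eqref{eq:D}, $k\le L/2$, and the base-$2$ logarithm of the right-hand side is at most $(\kappa+1-2+o(1))(\log_2n)^2$.
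This is negative for large $n$. Since $\Delta^ka_n$ is an integer, there is $n_0$ such that
\begin{equation}\label{eq:vanish}
\Delta^ka_n=0\qquad\text{for }n\ge n_0,\quad k\in\{K(n),K(n)+1\}.
\end{equation}

Let $P$ be the polynomial of degree less than $K(n_0)$ that agrees with $a$ at $n_0,\dots,n_0+K(n_0)-1$.
Then~\eqref{eq:vanish} holds for $a-P$ as well.
For large $n$, the number $n+K(n)$ increases in steps of $1$ or $2$.
So every $j\ge n_0+K(n_0)$ equals $n+k$ for some pair in~\eqref{eq:vanish}.
That relation expresses $a_j-P(j)$ through the values of $a-P$ on $[n_0,j-1]$.
By induction, $a_j=P(j)$ for all $j\ge n_0$.

\step{Proof of (ii).}
Take $a^*$ with $\gamma=2\kappa/\log2$, so that $a^*_n=n^{(\kappa+o(1))\log_2n}$.
By~\eqref{eq:model} and the proof of Theorem~\ref{thm:suff}, we can choose $N$ so that every index escapes.
Fix $2<\kappa_1<\kappa$, and let $\varepsilon$ be given by Proposition~\ref{prop:stab}(i) for $\alpha=2$ and the exponent $\kappa_1$.
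Choose $X$ so large that $2/(Xa^*_n)\le\varepsilon\,\omega_{\kappa_1}(n)$ for all $n$.
For any $\delta_n\in\{0,1\}$, the integers $a_n=\lceil Xa^*_n\rceil+\delta_n$ satisfy
\[
\left|\log\frac{a_n}{Xa^*_n}\right|\le\varepsilon\,\omega_{\kappa_1}(n).
\]
Hence $a/X$ is strictly infinitely log-concave, and so is $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xi}]
We quote two results of Liu and Mao on the sequence $(\lambda_n)$.
By \cite[Theorem~1.1 and Propositions~3.5 and~4.5]{LM}, all $A_{m,n}$ are positive, $g_{14,n}>\log10$ for $1\le n\le12000$, and $g_{\lceil\log_2n\rceil,n}>1$ for $n\ge12000$.
Thus every index escapes.
By \cite[Lemma~3.3]{LM}, the numbers $g_{0,n}$ are interpolated for large $n$ by a function $G$ which, for each real $x\ge12000$, is holomorphic on $|z-x|\le x/2$ and satisfies there
\[
\Re\bigl(xG(z)\bigr)>\frac58,\qquad |xG(z)|<\frac92 .
\]
It follows that $ns_n$ lies between two positive constants for large $n$.
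It also follows that $h(G(z))+\log x$, taken with the principal logarithm, is holomorphic and bounded by an absolute constant $C$ on this disk.
Cauchy's estimate gives $|(h\circ G)^{(k)}(x)|\le C\,k!\,(2/x)^k$, and hence
\[
|\Delta^k\log s_n|\le C\,k!\,(2/n)^k\qquad(n\ge12000,\ k\ge1).
\]
So $(\lambda_n)$ is $1$-regular, and the theorem is the case $\alpha=1$ of Proposition~\ref{prop:stab}.
\end{proof}

%=================================================
\section*{Declaration of AI usage}
%=================================================
This paper was written by an AI model.
Its proofs involve no machine computation, except that Theorem~\ref{thm:xi} quotes the computer-assisted result of~\cite{LM}.

\end{document}
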